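\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[On the maximal norm of powers of contractions]
{On the maximal norm of powers of contractions:\\ a solution of Pt\'ak's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum $C$ of $\|A^N\|$ over all $n\times n$ Hilbert space
contractions with spectral radius at most $\lambda\in(0,1)$. For $N=n$ this
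answers a question of Pt\'ak. We show that $C=\lambda^Nv_{n-1}/v_0$, where $v$
is the positive eigenvector of an explicit tridiagonal matrix. For fixed
$\lambda$ and $n\to\infty$ we find the asymptotic behavior of $C$, including
all prefactors, in the entire range $N\geq n$. Below
$N=\frac{1+\lambda}{1-\lambda}n$ the maximum is exponentially close to $1$,
above this value it is exponentially small, and in between there is an Airy
transition of width $n^{1/3}$. In Pt\'ak's case
$1-C\sim\frac{8\pi n\lambda}{1-\lambda^2}
\big(\frac{1-\lambda}{1+\lambda}\big)^{2n}$. For stochastic matrices we prove
that the threshold is $\frac{n}{1-\lambda}$ instead: the mixing time of any
Markov chain on $n$ states is at most $(1+o(1))n$ times its relaxation time.
This is sharp and answers a question of Jerison.
\end{abstract}

\maketitle

\section{Introduction}

Let $\|\cdot\|$ be the Hilbert space operator norm and let $r(\cdot)$ be the
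spectral radius. For $\lambda\in(0,1)$ put
\[
C=C_{n,N}(\lambda)=\max\left\{\|A^N\|\ :\ A\in\mathbb C^{n\times n},\
\|A\|\leq1,\ r(A)\leq\lambda\right\}.
\]
A nilpotent Jordan block shows that $C=1$ for $N<n$, so we always assume
$N\geq n$. Pt\'ak~\cite{Pt1} proved that $C_{n,n}(\lambda)<1$ and that the
maximum is attained by the model operator of $b^n$, where
\[
b(z)=\frac{z-\lambda}{1-\lambda z}.
\]
The extremal operator has been studied in detail~\cite{Do,PY,Pt2,Yo}, but much
less is known about the extremal value. Young~\cite{Yo} obtained estimates such
as $C_{n,n}(\lambda)\leq n\lambda+\cO(\lambda^2)$ for small $\lambda$; see
also~\cite{Fo}, where the analogous question for the resolvent is settled.
Szehr and Zarouf~\cite{SZ} state the determination of $C_{n,n}(\lambda)$ in
terms of $n$ and $\lambda$ as an open problem of Pt\'ak. It is one of two
matrix problems that motivate their study of Jacobi polynomials with a varying
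parameter, the link being the formula
\begin{equation}\label{jacobi}
\widehat{b^n}(m)=\lambda^{m-n}(1-\lambda^2)P_{n-1}^{(m-n,1)}(1-2\lambda^2)
\end{equation}
for the Taylor coefficients of $b^n$. For the other one, Sch\"affer's problem,
the exact asymptotic constant was recently found in~\cite{HSZ}.

In this article we solve Pt\'ak's problem for all powers $N$.
Theorem~\ref{exact} is an exact formula for $C$, and Theorem~\ref{asymp} gives
its asymptotic behavior. With $\tau=\frac{1+\lambda}{1-\lambda}$ there are
three regions, which relate to earlier work as follows.
\begin{enumerate}
\item For $N$ below $\tau n$ the number $1-C$ is exponentially small. This
region contains Pt\'ak's case and is the difficult one. The
coefficients~\eqref{jacobi} oscillate here, and their asymptotic expansions
cannot detect an exponentially small quantity. We use a representation of $C$
by three Wronskians of a second order differential equation.
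\item For $N=\tau n+\cO(n^{1/3})$ the maximum drops from $1$ to $0$. Once $C$
is written as the norm of a Hankel matrix, this reflects the known Airy
behavior of~\eqref{jacobi} and of the Meixner kernel~\cite{BFZ,Jo}.
\item For $N$ above $\tau n$ the maximum is exponentially small. Upper bounds
for large $N$ are given in~\cite{SRW}. We obtain an asymptotic equality, with
no restriction on the growth of $N$.
\end{enumerate}

The starting point is that $C^2$ is the top eigenvalue of a time and band
limiting problem for Meixner polynomials. Such problems admit a commuting
tridiagonal operator. This idea is due to Slepian and Pollak~\cite{SP}. The
Meixner case appears in~\cite{Ps}, and we use the algebraic construction
of~\cite{Pe,GVZ}. Commuting operators were used to find eigenvalues
exponentially close to $1$ by Fuchs~\cite{Fu} and Slepian~\cite{Sl} for sine
kernels, and by Tracy and Widom~\cite{TW} for the Airy kernel.

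The same extremal question is natural for stochastic matrices, where it asks
how slowly a Markov chain with $n$ states and a given relaxation time
$t_{\rm rel}$ can mix. Jerison~\cite{Je} proved an upper bound
$2nt_{\rm rel}\log t_{\rm rel}+\cO(nt_{\rm rel})$ and asked whether the
logarithm is needed. He obtained $(2+o(1))nt_{\rm rel}$ for reversible chains,
and $(1+o(1))nt_{\rm rel}$ for reversible chains with nonnegative eigenvalues.
Theorem~\ref{markov} shows that the last bound holds for every chain.

Section~\ref{main} states the results and establishes the Wronskian
representation, which is analyzed in Section~\ref{analysis}.
Section~\ref{direct} contains the estimates that do not need this
representation. Theorems~\ref{exact} and~\ref{asymp} are deduced in
Section~\ref{proofs}. Section~\ref{ext} treats arbitrary norms and stochastic
matrices.

\section{Main results}\label{main}

Throughout the article we write
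\[
\tau=\frac{1+\lambda}{1-\lambda},\qquad\gamma=\frac{(1-\lambda)^2}{\lambda},
\qquad\nu=\gamma+4=\gamma\tau^2,\qquad k=N-n.
\]

\subsection{On the maximal norm of powers of contractions}

Let $J$ be the real symmetric tridiagonal matrix whose quadratic form at
$v=(v_0,\dots,v_{n-1})$ is
\begin{equation}\label{J}
\langle Jv,v\rangle=\sum_{j=1}^{n-1}j(n-j)(v_j-v_{j-1})^2
+\frac\gamma4\sum_{j=0}^{n-1}\big(\tau(2j+1-n)-N\big)^2v_j^2 .
\end{equation}
Its off-diagonal entries are negative. Hence its spectrum is simple and its
lowest eigenvalue $E$ has an eigenvector with positive entries.

\begin{thm}\label{exact}
Let $N\geq n\geq1$ and $\lambda\in(0,1)$. If $v$ is the positive eigenvector
of $J$, then
\[
C_{n,N}(\lambda)=\lambda^N\,\frac{v_{n-1}}{v_0}.
\]
\end{thm}

Let $\cA_\xi$ be the integral operator on $L^2(0,\infty)$ with kernel
$\Ai(\xi+x+y)$.

\begin{thm}\label{asymp}
Fix $\lambda\in(0,1)$, let $n\to\infty$, and let $N=N(n)\geq n$. Write
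\[
N=\tau n+\xi_n\omega,\qquad\omega=(\tau n/\gamma)^{1/3}.
\]
\begin{enumerate}
\item If $\xi_n\to-\infty$ then, with
$\Delta=\frac12\sqrt{\gamma(\tau^2n^2-N^2)}$,
\begin{equation}\label{plateau}
1-C\sim\frac{8\pi}{\gamma\tau}\sqrt{\frac{2\Delta^3}{N+n}}\;\frac1{k!}
\left(\frac{4}{e\gamma(N+n)}\right)^{k}
\frac{(N+\Delta)^{2N}}{\tau^{2N}(n+\Delta)^{2n}} .
\end{equation}
\item If $\xi_n\to\xi\in\mathbb R$ then $C\to\|\cA_\xi\|$.
\item If $\xi_n\to+\infty$ and $t_0>0$ is defined by
$\cosh t_0=1+\frac\gamma2\left(1-\frac{\tau n}{N}\right)$, then
\[
C\sim\frac{1}{4N}\sqrt{\frac{\gamma\tau n}{\pi\sinh^3t_0}}\;
e^{-Nt_0}\,b(e^{t_0})^n .
\]
\item For $N=n$ the number $\lambda$ need not be fixed. As $n\lambda\to\infty$,
uniformly in $\lambda\in(0,1)$,
\[
C_{n,n}(\lambda)=1-\frac{8\pi n\lambda}{1-\lambda^2}
\left(\frac{1-\lambda}{1+\lambda}\right)^{2n}
\left(1+\cO\left(\frac1{n\lambda}\right)\right).
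\]
\end{enumerate}
\end{thm}

\begin{rem}
Every sequence $N(n)$ has a subsequence to which one of (1)--(3) applies, so no
range of $N$ is left out. If also $k\to\infty$, then~\eqref{plateau} reads
\[
1-C\sim\frac{8}{\gamma\tau}\sqrt{\frac{\pi\Delta^3}{N^2-n^2}}
\left(\frac{n-\Delta}{n+\Delta}\right)^n\left(\frac{N+\Delta}{N-\Delta}\right)^N .
\]
\end{rem}

\subsection{On the mixing time of Markov chains}

Let $\mathcal S_n(\lambda)$ be the set of $n\times n$ stochastic matrices $T$
for which $1$ is an algebraically simple eigenvalue and all other eigenvalues
have modulus at most $\lambda$. These are the chains with
$t_{\rm rel}\leq1/(1-\lambda)$. Neither reversibility nor irreducibility is
assumed. Put $T^\infty=\lim_NT^N$ and
\[
d(N)=\frac12\max_x\sum_y\big|(T^N-T^\infty)_{xy}\big|,\qquad
t_{\rm mix}(\eta)=\min\{N:d(N)\leq\eta\}.
\]

\begin{thm}\label{markov}
There are absolute constants $L,\kappa>0$ such that for all $n\geq2$,
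$\lambda\in[0,1)$ and $T\in\mathcal S_n(\lambda)$,
\[
d(N)\leq Ln^2\exp\big(-\kappa\min\{s,s^2/n\}\big)
\qquad\text{whenever } s=(1-\lambda)N-n\geq1 .
\]
For each fixed $\eta\in(0,1)$ we have, uniformly in $\lambda$,
\[
\max_{T\in\mathcal S_n(\lambda)}t_{\rm mix}(\eta)
=\frac{n+\cO(\sqrt{n\log n})}{1-\lambda}.
\]
\end{thm}

\subsection{A Wronskian representation for the maximum}

Let $K=H^2\ominus b^nH^2$, let $\Pi_K$ be the orthogonal projection onto $K$,
and let $Mf=\Pi_K(zf)$ be the model operator on $K$. The space $K$ consists of
the functions $P(z)/(1-\lambda z)^n$ with $\deg P<n$. Their Taylor coefficients
are the sequences $p(j)\lambda^j$ with $\deg p<n$. The functions
\[
e_j=\frac{\sqrt{1-\lambda^2}}{1-\lambda z}\,b^j,\qquad j\geq0,
\]
form an orthonormal basis of $H^2$, and the first $n$ of them span $K$. Since
$z=(\lambda+b)/(1+\lambda b)$, the matrix of $M$ in this basis is real, lower
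triangular and Toeplitz, with diagonal $\lambda$. Since $M^*$ is the backward
shift on $K$, we have $\|M^N\|<1$ and
\begin{equation}\label{ratio}
\sigma^2:=\frac{\|M^N\|^2}{1-\|M^N\|^2}=\max_{\deg p<n}
\frac{\sum_{j\geq N}|p(j)|^2\lambda^{2j}}{\sum_{j<N}|p(j)|^2\lambda^{2j}} .
\end{equation}

The following reduction goes back to Pt\'ak~\cite{Pt1}, see also~\cite{PY}. For
completeness we give a proof for all $N\geq n$. It uses the Schur algorithm in
the manner of the multi-point Schwarz--Pick lemma~\cite{BM}.

\begin{lem}\label{reduction}
We have $C=\|M^N\|$.
\end{lem}

\begin{proof}
For a finite multiset $\Lambda$ in $D=\{|z|\leq\lambda\}$ let $I(\Lambda)$ be
the least $H^\infty$ norm of a function that interpolates $z^N$ on $\Lambda$,
with multiplicities. By Nevanlinna--Pick theory the minimizer is unique, and it
is $I(\Lambda)$ times a Blaschke product of degree less than $|\Lambda|$. By
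Sarason's theorem~\cite{Sa}, $I(\Lambda)=\|M_\Lambda^N\|$, where $M_\Lambda$ is
the model operator with spectrum $\Lambda$. The matrix of $M_\Lambda$ in the
Malmquist--Walsh basis is continuous in $\Lambda$. Together with von Neumann's
inequality this gives $C=\max_{|\Lambda|=n}I(\Lambda)$.

If $|\Lambda'|<n$ then $I(\Lambda')<C$. Otherwise, by uniqueness, the minimizer
for $\Lambda'$ would also be the minimizer for $\Lambda'\cup\{\mu\}$ for every
$\mu\in D$. It would then equal $z^N$, whose degree is too large.

Suppose that $\Lambda=\{\mu_1,\dots,\mu_n\}$ is a maximizer with
$\mu_{n-1}\neq\mu_n$. Put $F_0=z^N/C$ and
\[
F_i=\frac{1-\overline{\mu_i}z}{z-\mu_i}\cdot
\frac{F_{i-1}-F_{i-1}(\mu_i)}{1-\overline{F_{i-1}(\mu_i)}F_{i-1}},
\qquad1\leq i\leq n-2 .
\]
The function $F_i$ has an interpolant of norm $\leq1$ (respectively $<1$) on a
multiset $\Sigma$ in $D$ if and only if $F_0$ has one on
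$\{\mu_1,\dots,\mu_i\}\cup\Sigma$. Taking singletons for $\Sigma$ shows
inductively that $F_i$ is holomorphic near $D$ with $|F_i|<1$ on $D$. Taking
pairs shows that $F_{n-2}$ does not increase hyperbolic distances on $D$ and
preserves the distance from $\mu_{n-1}$ to $\mu_n$. The geodesic arc between
these points lies in $D$. Thus $F_{n-2}$ is isometric on the arc and agrees
there, hence everywhere, with a disc automorphism. Reversing the recursion we
find that $z^N/C$ is a Blaschke product of degree $n-1$, which is false.

So a maximizer consists of one point $\mu\neq0$ repeated $n$ times, and after a
rotation $\mu>0$. The quotient in~\eqref{ratio} increases with $\lambda$, so
$\mu=\lambda$.
\end{proof}

In the rest of this section and in Section~\ref{analysis} a prime denotes
$z\,d/dz$. This is $d/dt$ when $z=\pm e^t$. We write $W(F,G)=FG'-F'G$ and
\[
g=z+z^{-1}-\gamma-2,\qquad\text{so that}\qquad \frac{b'}b=-\frac{\gamma\tau}g,
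\quad g'^2=g^2+2(\gamma+2)g+\gamma\nu .
\]
The zeros of $g$ are $\lambda$ and $1/\lambda$. To $v\in\mathbb R^n$ we
associate $f=\sum v_je_j=P/(1-\lambda z)^n$ and the polynomials
$P^*=z^{n-1}P(1/z)$ and $\widetilde P=z^NP^*$. Reversing the order of the
entries of $v$ replaces $P$ by $P^*$. Define
\[
\Gamma v=M^N(v_{n-1},\dots,v_0)^{\top}.
\]
This is a real symmetric invertible matrix with $\Gamma^2=M^NM^{*N}$.

\begin{lem}\label{structure}
\leavevmode
\begin{enumerate}
\item If $\Gamma v=cv$ with $v\neq0$, then $cv_0=\lambda^Nv_{n-1}$. Moreover
$\deg P=n-1$, $P(1/\lambda)\neq0$, the polynomial $P-c\widetilde P$ has a zero
of exact order $n$ at $1/\lambda$, and $W(P,\widetilde P)$ is a nonzero
constant multiple of $z^{N+n-1}g^{n-1}$.
\item The spectrum of $\Gamma^2$ is simple, and $\Gamma$ and $J$ have the same
eigenvectors.
\item The positive eigenvector of $J$ satisfies $\Gamma v=Cv$.
\end{enumerate}
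\end{lem}

\begin{proof}
(1) The first claim is the first row of $\Gamma v=cv$. The full equation says
that $(z-\lambda)^n$ divides $\widetilde P-cP$. Replacing $z$ by $1/z$ shows
that $(1-\lambda z)^n$ divides $P-c\widetilde P$. Hence $W(P,\widetilde P)$ is
divisible by $z^N(z-\lambda)^{n-1}(1-\lambda z)^{n-1}$. Its degree is at most
$N+2n-2$, and it is not zero because $\deg P<N$. So the quotient is a nonzero
constant. The coefficient of $z^N$ is $NP(0)P^*(0)$, which gives $P(0)\neq0$
and $\deg P=n-1$. A zero of $P$ at $\lambda$ or $1/\lambda$, or a zero of
$P-c\widetilde P$ of higher order, would give the Wronskian an additional zero.

(2) A common zero of $P$ and $P^*$ is a zero of the Wronskian, so these
polynomials are coprime. Let $P_1$ correspond to an eigenvector of $\Gamma$
with eigenvalue $\pm c$. Then $P^*P_1\mp P_1^*P$ is divisible by
$(z-\lambda)^n$, and by symmetry also by $(1-\lambda z)^n$. Its degree is at
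most $2n-2$, so it vanishes. Thus $P$ divides $P_1$, and the spectrum of
$\Gamma^2$ is simple.

On functions holomorphic near the closed unit disc consider the operators
$Xf=f'+f/2$ and $Yf=-(gXf+g'f/2)/(\gamma\tau)$. Differentiation gives
\begin{align*}
Xz^j&=(j+\tfrac12)z^j,&
\gamma\tau Yz^j&=-jz^{j-1}+(\gamma+2)(j+\tfrac12)z^j-(j+1)z^{j+1},\\
Ye_j&=(j+\tfrac12)e_j,&
\gamma\tau Xe_j&=je_{j-1}+(\gamma+2)(j+\tfrac12)e_j+(j+1)e_{j+1}.
\end{align*}
The operator
\[
\cL=-\frac{\gamma\tau}{2}\big((X-N)(Y-n)+(Y-n)(X-N)\big)
\]
is therefore tridiagonal in both bases. Its entries between $z^{N-1}$ and $z^N$
vanish, and so do those between $e_{n-1}$ and $e_n$. Hence $\cL$ commutes with
$\Pi_K$ and with the projection $\Pi$ onto $z^NH^2$. Its restriction to $K$
then commutes with $\Pi_K\Pi|_K=M^NM^{*N}=\Gamma^2$. In the basis $(e_j)$ this
restriction has off-diagonal entries $j(n-j)$ and diagonal entries
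$(n-j-\frac12)\big((\gamma+2)(j+\frac12)-\gamma\tau N\big)$. Comparison
with~\eqref{J} yields
\begin{equation}\label{LJ}
\cL|_K=\tfrac\gamma4(\tau n-N)^2-\tfrac12-J .
\end{equation}
This proves (2).

(3) Both $J$ and $\Gamma^2$ are continuous in $\lambda$ and have simple
spectrum. The correspondence between their ordered eigenvalues is therefore
independent of $\lambda$, and we may let $\lambda\to0$. Then $\lambda J$ tends
to the diagonal matrix with the strictly decreasing entries $(N+n-1-2j)^2/4$,
and its off-diagonal entries are $-\lambda j(n-j)$. Consider the eigenvector
that tends to the $i$-th unit vector. Solving its recurrence from both ends
gives $|v_j|\asymp\lambda^{|j-i|}$, so $|c|\asymp\lambda^{N+n-1-2i}$ by (1).
This is largest for $i=n-1$, which belongs to the lowest eigenvalue of $J$. For
that eigenvector $c>0$ by (1), and so $c=\|\Gamma\|=C$.
\end{proof}

\begin{lem}[Wronskian representation]\label{wronskian}
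Let $P$ correspond to the positive eigenvector of $J$, and for real $z$ put
\[
\phi=|z|^{-\frac{N+n-1}2}|g|^{-\frac{n-1}2},\qquad
y_1=\phi\,(P-C\widetilde P),\qquad y_2=\phi P .
\]
Away from $0,\lambda,1/\lambda$ these functions solve
\begin{equation}\label{ode}
y''=Qy,\qquad Q=\frac{N^2}4+\frac{\gamma(N^2+\tau^2n^2)-4E-\nu}{4g}
+\frac{(n^2-1)\gamma\nu}{4g^2},
\end{equation}
and
\begin{equation}\label{cross}
\frac{1-C^2}{C^2}=
\frac{|2y_1y_1'|_{z=1}\cdot|2y_2y_2'|_{z=-1}}{W(y_1,y_2)^2}.
\end{equation}
\end{lem}

\begin{proof}
In terms of $F=|z|^{1/2}f$ the operator $X$ is $d/dt$, and $\cL$ is
\[
F\mapsto gF''+(g'+\gamma\tau n-Ng)F'
+\left(\tfrac14g''-\tfrac N2g'-\gamma\tau nN\right)F .
\]
The eigenvalue is given by~\eqref{LJ}. The substitution
$y=|g|^{1/2}|z|^{-N/2}|b|^{-n/2}F$ removes the first derivative and
gives~\eqref{ode}. This $y$ is a constant multiple of $\phi P$. The reflection
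$z\mapsto1/z$ preserves~\eqref{ode} and exchanges $\phi P$ and
$\phi\widetilde P$, up to a common sign on the negative axis. So
$\phi\widetilde P$ is a solution as well.

By Lemma~\ref{structure}, $|W(\phi P,\phi\widetilde P)|$ equals the same
constant $W_0>0$ on all real intervals. At $z=\pm1$ the Wronskian of a solution
$y$ with its reflection is $-2yy'$. Hence
\[
|2y_1y_1'|_{z=1}=(1-C^2)W_0,\qquad|2y_2y_2'|_{z=-1}=W_0,\qquad
|W(y_1,y_2)|=CW_0 .\qedhere
\]
\end{proof}

Formula~\eqref{cross} does not depend on the normalization of $y_1$ and $y_2$.
Up to a factor, $y_1$ is the only solution of size $|z-1/\lambda|^{(n+1)/2}$ on
either side of $1/\lambda$, and $y_2$ is the only solution of size $|z|^{-N/2}$
at $\pm\infty$. In each case the leading constants on the two sides have the
same modulus. We will compute all three factors in~\eqref{cross} from this
information, without any cancellation.

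\section{Asymptotic analysis of the representation}\label{analysis}

In this section $\lambda$ is fixed, constants may depend on $\lambda$, and
$\xi_n\to-\infty$. Thus $n\leq N<\tau n$ and
\[
0<\Delta\leq n,\qquad\varepsilon:=n^{2/3}/\Delta\to0 .
\]

\subsection{The lowest eigenvalue via harmonic approximation}

\begin{prop}\label{ground}
We have $E=\Delta+\cO(n^{2/3})$.
\end{prop}

\begin{proof}
Put $a_j=j(n-j)$, $j_*=(n+N/\tau)/2$, $a_*=j_*(n-j_*)=\Delta^2/\nu$ and
$\beta=\nu/\Delta$. Then $\beta a_*=\Delta$, $\beta^2a_*=\nu$ and
$|a_j-a_*|\leq n|j-j_*|$. The second sum in~\eqref{J}, with its prefactor, is
$\nu\sum(j+\frac12-j_*)^2v_j^2$.

For the upper bound take $v_j=\exp(-\beta(j+\frac12-j_*)^2/2)$ and
$Z=\sum_{j\in\mathbb Z}v_j^2$. We replace $a_j$ by $a_*+n|j-j_*|$, extend the
sums to $\mathbb Z$, and compare them with Gaussian integrals. This gives
\[
\langle Jv,v\rangle\leq\big(\Delta+\cO(\Delta^{1/2}+n\Delta^{-1/2})\big)Z
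=\big(\Delta+\cO(n^{2/3})\big)Z .
\]
The distance from $j_*$ to $\{0,n\}$ is at least $a_*/n$, and
$\beta(a_*/n)^2\asymp\varepsilon^{-3}$. Hence
$\sum_{j=0}^{n-1}v_j^2=(1-\cO(\varepsilon))Z$, and the upper bound follows.

For the lower bound put $\ell=\Delta n^{-1/3}$, so that
$n\ell=\nu\varepsilon a_*$ and $\varepsilon\ell^2=\Delta$. Let $\varphi_j$ be
the point of $[-\ell,\ell]$ nearest to $j-j_*$, and let
$\beta_1=(1-\nu\varepsilon)\beta$. Expanding the square of
$v_j-v_{j-1}+\beta_1\varphi_j(v_j+v_{j-1})/2$ shows that, for every real $v$,
\[
(v_j-v_{j-1})^2\geq\beta_1\varphi_j(v_{j-1}^2-v_j^2)
-\tfrac12\beta_1^2\varphi_j^2(v_{j-1}^2+v_j^2).
\]
We multiply by $a_j$ and sum, using $a_0=a_n=0$. With
$u_j=\nu(j-j_*)^2-\beta_1^2a_j\varphi_j^2$ we obtain
\[
E\geq\min_{0\leq j<n}\Big(\beta_1(a_{j+1}\varphi_{j+1}-a_j\varphi_j)
+\tfrac12(u_j+u_{j+1})\Big)-\frac\nu4 .
\]
Since $a_j\varphi_j^2\leq(a_*+n\ell)(j-j_*)^2$, we have
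$u_j\geq\nu^2\varepsilon(j-j_*)^2$. The first term in the minimum is at least
$\beta_1a_j(\varphi_{j+1}-\varphi_j)-\nu n^{2/3}$. If $j$ and $j+1$ are both
within $\ell$ of $j_*$, then
$\beta_1a_j(\varphi_{j+1}-\varphi_j)\geq(1-\nu\varepsilon)^2\Delta$. Otherwise
this product is nonnegative and $\frac12(u_j+u_{j+1})\geq\Delta$.
\end{proof}

\subsection{The Wronskians via the Liouville--Green method}

We use Olver's error bound~\cite[Chapter~6, Theorem~2.1]{Ol} in the following
form. Suppose that $h=|\Psi'|$ is smooth and positive on an interval, and put
\[
\mathcal D=\left|h^{-1/2}(h^{-1/2})''-(Q-h^2)/h\right| .
\]
Fix an endpoint at which $\mathcal D$ is integrable, and choose the sign so
that $e^{\pm\Psi}$ decreases towards it. Then $y''=Qy$ has a solution
\begin{equation}\label{LG}
y=h^{-1/2}e^{\pm\Psi}(1+\eta),\qquad
|\eta|,\ \frac{|\eta'|}{2h}\leq\exp\Big(\frac12\int\mathcal D\,dt\Big)-1,
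\end{equation}
where the integral is taken between that endpoint and the current point.

\begin{prop}\label{LGprop}
The quantity $(1-C^2)/C^2$ is asymptotic to twice the right-hand side
of~\eqref{plateau}.
\end{prop}

\begin{proof}
By passing to subsequences we may assume that $k$ is constant or $k\to\infty$.
We work on the half-lines $z=\pm e^t$, $t>0$.

\emph{Step 1: the phase.} Put
\[
x=z+z^{-1}-2=g+\gamma,\qquad S=\sgn(z)\sqrt{x(N^2x+4\Delta^2)},
\]
\[
\rho^2=N^2-\Delta^2=\tau^2(n^2-\Delta^2)=\tfrac\nu4k(N+n),\qquad
w=\frac{z-1}{z+1},\qquad U=\sqrt{\Delta^2+\rho^2w^2}.
\]
Then~\eqref{ode} takes the form
\begin{equation}\label{Q}
Q=\frac{S^2}{4g^2}-\frac{E+\nu/4}{g}-\frac{\gamma\nu}{4g^2}.
\end{equation}
Define $\Psi$ by
\begin{equation}\label{psi}
2\Psi=N\log\frac{|1-w^2|}{(N+U)^2}-n\log\frac{|1-\tau^2w^2|}{(n+U)^2}
+\log\frac{w}{\Delta+U}.
\end{equation}
We have $w'=(1-w^2)/2$, $S=4Uw/(1-w^2)$ and $g=-\gamma(1-\tau^2w^2)/(1-w^2)$.
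The derivatives of the three terms in~\eqref{psi} are
\[
-\frac{N^2w}U,\qquad\frac{n^2\tau^2w(1-w^2)}{U(1-\tau^2w^2)},\qquad
\frac{\Delta(1-w^2)}{2Uw}.
\]
The first two add up to $-S/g$, and the third is $2\Delta/S$. Thus, with
$h=|\Psi'|$,
\[
\Psi'=-\frac S{2g}+\frac\Delta S,\qquad
Q-h^2=-\frac{E-\Delta+\nu/4}{g}-\frac{\gamma\nu}{4g^2}-\frac{\Delta^2}{S^2}.
\]

\emph{Step 2: the error.} Let $t_1=\frac12\log(1/\lambda)$. For $t\geq t_1$ the
function $h|g|/(N|z|)$ is a smooth function of $1/z$. It is bounded below and
has bounded derivatives, uniformly for large $n$. Therefore
\[
h^{1/2}(h^{-1/2})''=-\frac{\gamma\nu}{4g^2}+\cO\Big(\frac1{|g|}\Big),
\]
where we used $g'^2=\gamma\nu+\cO(|g|)$ near $z=1/\lambda$. The double pole
cancels in $\mathcal D$. Proposition~\ref{ground} gives
$\mathcal D=\cO(n^{2/3}/|S|)=\cO(n^{-1/3}e^{-t})$ for $t\geq t_1$.

For $t\leq t_1$ we have $-g\asymp1$, and the two terms of $\Psi'$ have the same
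sign. Put $\zeta=t$ for $z>1$ and $\zeta=t+\sqrt{k/n}$ for $z<-1$. Then
\[
S\asymp t(\Delta+nt)\quad(z>1),\qquad|S|\asymp n\zeta\quad(z<-1).
\]
The second relation follows from $S^2=|x|(4\rho^2+4N^2\sinh^2(t/2))$. In both
cases $S'/S$ and $\Delta/S$ are $\cO(1/\zeta)$, and $S''/S=\cO(1/\zeta^2)$.
Hence
\[
\mathcal D=\cO\Big(\frac1{\zeta^2|S|}+\frac{n^{2/3}}{|S|}\Big).
\]
We integrate these bounds. For $s\geq1$, and in~\eqref{Dminus} also for $s=0$
when $k\geq1$, we obtain
\begin{align}
\int_{s\sqrt{\gamma/\Delta}}^\infty\mathcal D\,dt
&=\cO\big(s^{-2}+\varepsilon\log(1/\varepsilon)\big)&&(z>1),\label{Dplus}\\
\int_{s\sqrt{\nu/n}}^\infty\mathcal D\,dt
&=\cO\big((s^2+k)^{-1}+n^{-1/3}\log n\big)&&(z<-1).\label{Dminus}
\end{align}

By~\eqref{psi}, $h^{-1/2}e^{-\Psi}$ is asymptotic to the same multiple of
$|z-1/\lambda|^{(n+1)/2}$ on both sides of $1/\lambda$. Likewise
$h^{-1/2}e^{\Psi}$ is asymptotic to the same multiple of $|z|^{-N/2}$ at
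$\pm\infty$. We may thus normalize so that, up to a sign on each interval,
$y_1$ is the solution~\eqref{LG} with $e^{-\Psi}$ on $(1,1/\lambda)$ and
$(1/\lambda,\infty)$, and $y_2$ is the solution with $e^{\Psi}$ on
$(1/\lambda,\infty)$ and $(-\infty,-1)$. Evaluating at any $z>1/\lambda$ gives
\begin{equation}\label{W1}
|W(y_1,y_2)|\to2 .
\end{equation}

\emph{Step 3: a matching principle.} For an integer $m\geq0$ the equation
$u_{ss}=(s^2+2m+1)u$ has exactly one solution with $u\sim s^{-m-1}e^{-s^2/2}$
as $s\to+\infty$, namely
\[
u(s)=\frac{2^{m+1}}{m!}e^{s^2/2}\int_s^\infty(q-s)^me^{-q^2}dq .
\]
By the duplication formula, $|2uu_s|=2^{m+2}\sqrt\pi/m!$ at $s=0$.

Let $y$ be as in~\eqref{LG} and put $s=\alpha t$. Suppose that for suitable
$\alpha,B>0$, depending on $n$, the following hold as $n\to\infty$:
\begin{itemize}
\item $\alpha^{-2}Q\to s^2+2m+1$ locally uniformly on $\mathbb R$;
\item $h/\alpha$ and $e^{\pm2\Psi}/B$ converge locally uniformly on
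$(0,\infty)$, and the limits are asymptotic to $s$ and $s^{-2m-1}e^{-s^2}$ as
$s\to\infty$;
\item $|\eta|\leq\cO(s^{-2})+o(1)$ uniformly for $s\geq1$.
\end{itemize}
Then the functions $(\alpha/B)^{1/2}y$ are bounded on $1\leq s\leq2$. They
solve linear equations with convergent coefficients, so they are precompact in
$C^1$ on compact sets. Every limit is the above $u$. Consequently
\begin{equation}\label{match}
|2yy'|_{t=0}\sim2^{m+2}\sqrt\pi\,B/m!\,.
\end{equation}

\emph{Step 4: the point $z=1$.} Take $\alpha=\sqrt{\Delta/\gamma}$. For fixed
$s>0$ we have $N^2x/\Delta^2=\cO(\varepsilon^3)$. Hence $S\sim2\Delta t$,
$U\sim\Delta$, $w\sim t/2$ and $g\to-\gamma$. By~\eqref{Q} and
Proposition~\ref{ground} we get $\alpha^{-2}Q\to s^2+1$ and
$h/\alpha\to s+1/(2s)$. The sum of the first two terms of~\eqref{psi} has
derivative $-S/g$, so it exceeds its value at $t=0$ by $s^2+o(1)$. This gives
\[
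e^{-2\Psi}/B\to s^{-1}e^{-s^2},\qquad
B=4\Delta\alpha\,(N+\Delta)^{2N}(n+\Delta)^{-2n}.
\]
By~\eqref{Dplus} we may apply~\eqref{match} with $m=0$, and we find
\begin{equation}\label{W2}
|2y_1y_1'|_{z=1}\sim16\sqrt{\pi\Delta^3/\gamma}\;
(N+\Delta)^{2N}(n+\Delta)^{-2n}.
\end{equation}

\emph{Step 5: the point $z=-1$.} We claim that
\begin{equation}\label{W3}
|2y_2y_2'|_{z=-1}\sim\frac{2\sqrt{2\pi}\,e^{-k}}{k!\,\tau^{2n}}
\Big(\frac{\nu(N+n)}4\Big)^{-k-1/2}.
\end{equation}
Suppose first that $k\to\infty$. By~\eqref{Dminus} the errors in~\eqref{LG}
tend to zero up to $t=0$. At $t=0$ we have $h'=0$, because $h$ is even in $t$.
Letting $w\to\infty$ in~\eqref{psi} gives
\[
|2y_2y_2'|_{z=-1}\sim2e^{2\Psi}\big|_{z=-1}=2\tau^{-2n}\rho^{-2k-1}.
\]
This is~\eqref{W3} by Stirling's formula.

Now let $k$ be constant and take $\alpha=\sqrt{n/\nu}$. Then
$\Delta=n+\cO(1)$. For fixed $s>0$ we have $g\to-\nu$, $w\sim2\alpha/s$ and
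$U/n\to\chi:=\sqrt{1+2k/s^2}$. It follows that $\alpha^{-2}Q\to s^2+2k+1$ and
$h/\alpha\to s\chi+1/(2s\chi)$. We expand~\eqref{psi}, using
$n(1-\tau^{-2})/w^2\to s^2$, and get
\[
e^{2\Psi}\sim\tau^{-2n}\Big(\frac{w}{n(1+\chi)}\Big)^{2k+1}
\exp\Big(-s^2-\frac{2k}{1+\chi}\Big).
\]
By~\eqref{Dminus}, Step 3 applies with $m=k$ and
$B=\tau^{-2n}e^{-k}(\nu n)^{-k-1/2}$. Again we obtain~\eqref{W3}.

Inserting~\eqref{W1}, \eqref{W2} and~\eqref{W3} into~\eqref{cross} and using
$\nu=\gamma\tau^2$ completes the proof.
\end{proof}

\section{Direct estimates in the remaining cases}\label{direct}

\subsection{The transition and the region of decay via a Hankel matrix}

Let $\cH_N=\big(\widehat{b^n}(N+1+i+j)\big)_{i,j\geq0}$. Since $b^n$ is inner,
$\Pi_K=\cH_0\cH_0^*$ in the monomial basis. Deleting the first $N$ rows of
$\cH_0$ gives $\cH_N$, so that
\[
C=\|M^N\|=\|\Pi\,\Pi_K\|=\|\cH_N\|.
\]

\begin{prop}\label{hankel}
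Points (2) and (3) of Theorem~\ref{asymp} hold.
\end{prop}

\begin{proof}
We apply Cauchy's formula on a circle of radius $z_0=e^{t_0}\in(1,1/\lambda)$.
Put
\[
\delta=1-\lambda z_0,\qquad q=\frac{4\lambda z_0\sin^2(\theta/2)}{\delta^2},
\qquad G(\theta)=e^{-iN\theta}\Big(\frac{b(z_0e^{i\theta})}{b(z_0)}\Big)^n .
\]
From $|b(z)|^2-1=(1-\lambda^2)(|z|^2-1)/|1-\lambda z|^2$ we get
\[
|G(\theta)|^{2/n}=\frac{1+q\,b(z_0)^{-2}}{1+q}.
\]
Here $q\,b(z_0)^{-2}=\cO(1)$ and $1-b(z_0)^{-2}\asymp t_0$. Treating large and
bounded $q$ separately, we see that the quotient is at most
$(1+q)^{-\kappa t_0}$ for some $\kappa=\kappa(\lambda)>0$. If $nt_0$ is large,
Bernoulli's inequality yields, with some $\kappa_1>0$,
\begin{equation}\label{dominate}
|G(\theta)|\leq\big(1+\kappa_1nt_0\theta^2/\delta^2\big)^{-1},
\qquad|\theta|\leq\pi .
\end{equation}

For point (2) take $t_0=1/\omega$ and $\theta=y/\omega$. We have
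$n\log b(e^t)=\tau nt+\omega^3t^3/3+\cO(nt^5)$ near $t=0$. Let
$m=\tau n+u\omega$ be an integer. By~\eqref{dominate},
$\omega\,\widehat{b^n}(m)=\cO(e^{-u})$. For bounded $u$, dominated convergence
gives
\[
\omega\,\widehat{b^n}(m)=\frac1{2\pi}\int_{\mathbb R}
e^{(1+iy)^3/3-u(1+iy)}dy+o(1)=\Ai(u)+o(1).
\]
The matrix $\cH_N$ has the same norm as the operator on $L^2(0,\infty)$ with
kernel
$\omega\,\widehat{b^n}(N+1+\lfloor\omega x\rfloor+\lfloor\omega y\rfloor)$.
This operator tends to $\cA_\xi$ in Hilbert--Schmidt norm.

For point (3) take $t_0$ as in the theorem. Then $g(z_0)=-\gamma\tau n/N$,
$\delta\asymp n/N$ and $nt_0^3\to\infty$. Since $b'/b=-\gamma\tau/g$, we have
for $\theta=o(\delta)$
\[
\log G(\theta)=-\frac{V\theta^2}2+\cO\Big(\frac{n|\theta|^3}{\delta^3}\Big),
\qquad V=\frac{2N^2\sinh t_0}{\gamma\tau n}\asymp\frac{nt_0}{\delta^2}.
\]
Thus $G(y/\sqrt V)\to e^{-y^2/2}$, and~\eqref{dominate} provides an integrable
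majorant. With the column vector $u_\theta=(z_0^{-j}e^{-ij\theta})_{j\geq0}$ we
can write
\[
\cH_N=\frac{b(z_0)^n}{2\pi z_0^{N+1}}\int_{-\pi}^{\pi}G(\theta)e^{-i\theta}\,
u_\theta u_\theta^{\top}\,d\theta .
\]
We have $\|u_\theta\|^2=(1-z_0^{-2})^{-1}$ and
$\|u_\theta-u_0\|/\|u_0\|=\cO(|\theta|/t_0)$, while $t_0\sqrt V\to\infty$. By
dominated convergence
\[
\|\cH_N\|\sim\frac{b(z_0)^n}{z_0^{N+1}(1-z_0^{-2})\sqrt{2\pi V}},
\]
which is the stated formula.
\end{proof}

\subsection{Pt\'ak's case via a Cauchy matrix}

Let $N=n$ and write $\lambda=\tanh(\theta/2)$, so that $e^\theta=\tau$ and
$\sinh\theta=2\lambda/(1-\lambda^2)$. With the Legendre polynomials $P_n$ define
\[
m_0(\theta)=\tfrac14\sinh^2\theta\,P_n(\cosh\theta)P_{n-1}(\cosh\theta),\qquad
m_{j+1}(\theta)=\int_0^\theta\frac{2m_j(u)}{\sinh u}\,du .
\]

\begin{prop}\label{cauchy}
For all $n$ and $\lambda$ we have $n^2m_1^2/m_0\leq\sigma^2\leq n^2m_2$. As
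$n\lambda\to\infty$, uniformly in $\lambda$,
\[
\sigma^2=\frac{e^{2n\theta}}{8\pi n\sinh\theta}
\Big(1+\cO\Big(\frac1{n\lambda}\Big)\Big).
\]
\end{prop}

\begin{proof}
As in Pt\'ak's approach through recurrences~\cite{Pt1}, we express the tail
in~\eqref{ratio} by the first $n$ terms. Lagrange interpolation gives
\[
p(n+i)=n\sum_{l=0}^{n-1}\binom{n+i}{i}\binom{n-1}{l}
\frac{(-1)^l\,p(n-1-l)}{i+l+1}.
\]
So $\sigma$ is the norm of the matrix with entries
$n\lambda\alpha_i\beta_l/(i+l+1)$, where $\alpha_i=\binom{n+i}i\lambda^i$ and
$\beta_l=\binom{n-1}l\lambda^l$. The classical identities
\[
\sum_i\alpha_i^2=(1-\lambda^2)^{-n-1}P_n(\cosh\theta),\qquad
\sum_l\beta_l^2=(1-\lambda^2)^{n-1}P_{n-1}(\cosh\theta)
\]
and $d\lambda/\lambda=d\theta/\sinh\theta$ show that
$m_j=\lambda^2\sum_{i,l}\alpha_i^2\beta_l^2(i+l+1)^{-j}$. The upper bound is
the Hilbert--Schmidt bound. The lower bound comes from testing the matrix on
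$\alpha$ and $\beta$.

Since $1-e^{-2\theta}\asymp\lambda$, Laplace's method applied to
\[
P_n(\cosh\theta)=\frac{e^{n\theta}}\pi\int_0^\pi
\big(1-(1-e^{-2\theta})\sin^2(u/2)\big)^ndu
\]
gives the first of the relations
\[
m_0\approx\frac{e^{2n\theta}\sinh\theta}{8\pi n},\qquad
m_1\approx\frac{e^{2n\theta}}{8\pi n^2},\qquad
m_2\approx\frac{e^{2n\theta}}{8\pi n^3\sinh\theta}.
\]
Here $\approx$ means a relative error $\cO(1/(n\lambda))$. The other two follow
by integration. The interval $[0,\theta/2]$ contributes
$m_{j+1}(\theta/2)\leq m_0(\theta/2)$, which is within the error. On
$[\theta/2,\theta]$ the preceding relation holds uniformly, and
$\sinh\theta/\sinh u=1+\cO((\theta-u)e^{\theta-u}/\lambda)$. Both bounds for
$\sigma^2$ now have the asserted form.
\end{proof}

\section{Proofs of Theorems~\ref{exact} and~\ref{asymp} and comments}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{exact}]
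Combine points (1) and (3) of Lemma~\ref{structure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymp}]
Points (2) and (3) are Proposition~\ref{hankel}. Point (4) follows from
Proposition~\ref{cauchy}, because $1-C=\frac12\sigma^{-2}(1+\cO(\sigma^{-2}))$
and $\sigma^{-2}=\cO(1/(n\lambda))$.

For point (1) recall that the kernel $\Ai(x+y)$ defines a unitary operator on
$L^2(\mathbb R)$. Its compression to $(\xi/2,\infty)$ is unitarily equivalent
to $\cA_\xi$, so $\|\cA_\xi\|\to1$ as $\xi\to-\infty$. Since $C$ is
nonincreasing in $N$, point (2) implies that $C\to1$ when $\xi_n\to-\infty$.
Hence $(1-C^2)/C^2\sim2(1-C)$, and Proposition~\ref{LGprop}
gives~\eqref{plateau}.
\end{proof}

As an illustration of Theorem~\ref{exact} take $n=N=3$ and $\lambda=1/2$. Then
\[
J=\frac18\begin{pmatrix}97&-16&0\\-16&41&-16\\0&-16&25\end{pmatrix},\qquad
\Gamma=\frac1{16}\begin{pmatrix}0&0&2\\0&2&9\\2&9&9\end{pmatrix}.
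\]
The positive eigenvector of $J$ is approximately $(0.13042,\,0.67491,\,1)$. The
theorem gives $C\approx0.9584$, which is indeed the largest eigenvalue of
$\Gamma$.

\section{Extensions}\label{ext}

\subsection{Arbitrary norms}

Suppose that an $n\times n$ matrix $A$ has $r(A)\leq\lambda$ and
$\sup_{j\geq0}\|A^j\|_*\leq L$ for some norm $\|\cdot\|_*$. We use the Wiener
algebra calculus as in~\cite{SRW}. By the proof of Lemma~\ref{reduction},
$A^N=I\cdot B(A)$, where $0\leq I\leq C$ and $B$ is a Blaschke product of
degree less than $n$. Hardy's inequality gives
$\sum_j|\widehat B(j)|\leq1+\pi\deg B$. Therefore
\[
\|A^N\|_*\leq\pi nL\,C_{n,N}(\lambda).
\]
By Theorem~\ref{asymp} the threshold for general power bounded matrices is
again $(1+o(1))\tau n$. In particular, the smaller threshold $n/(1-\lambda)$ of
Theorem~\ref{markov} cannot follow from power boundedness and the spectrum
alone.

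\subsection{Stochastic matrices}

The notation of this subsection is independent of the preceding proofs.
Positivity enters through the following determinant inequality.

\begin{lem}\label{det}
Let $B$ be a nonnegative $n\times n$ matrix with row sums at most $1$. Put
$R(z)=(1-zB)^{-1}$ and $\Theta_B=\tr R$. For $|w|=\rho\in(0,1)$ and
$h=(1-\rho^2)/(2\rho^2)$ we have
\[
\log\left|\frac{\det(w-B)}{\det(1-\bar wB)}\right|\leq
h\Big(n-2\Re\,\Theta_B(\bar w)+3\Theta_B(\rho)-2\Theta_B(\rho^2)\Big).
\]
\end{lem}

\begin{proof}
By continuity we may assume that $B$ has positive entries. Its left Perron
vector $p$ is positive and satisfies $pB\leq p$. We take Hilbert--Schmidt norms
in the weighted space $\ell^2(p)$. The matrix $Z=(w-B)R(\bar w)$ satisfies
$\bar wZ=1-(1-\rho^2)R(\bar w)$. From $\log u\leq u-1$ we get
\[
\log|\det Z|\leq\tfrac12\big(\|Z\|_{\rm HS}^2-n\big)
=h\Big(n-2\Re\,\Theta_B(\bar w)+(1-\rho^2)\|R(\bar w)\|_{\rm HS}^2\Big).
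\]
Consider the killed Markov chain with transition matrix $B$. Let $t_y\geq0$ be
the hitting time of $y$ and let $t_y^+\geq1$ be the return time. With the
convention $z^\infty=0$ we have
\begin{equation}\label{renewal}
R_{xy}(z)=\mathbb E_x[z^{t_y}]\,R_{yy}(z),\qquad
R_{yy}(z)=\big(1-\mathbb E_y[z^{t_y^+}]\big)^{-1}.
\end{equation}
The Cauchy--Schwarz inequality gives
\[
|R_{xy}(\bar w)|^2\leq R_{xy}(\rho)^2\leq
R_{xy}(\rho^2)\,\frac{R_{yy}(\rho)^2}{R_{yy}(\rho^2)} .
\]
Since $\sum_xp_xR_{xy}(\rho^2)\leq p_y/(1-\rho^2)$, it follows that
\[
(1-\rho^2)\|R(\bar w)\|_{\rm HS}^2
=(1-\rho^2)\sum_{x,y}\frac{p_x}{p_y}|R_{xy}(\bar w)|^2
\leq\sum_y\frac{R_{yy}(\rho)^2}{R_{yy}(\rho^2)} .
\]
Put $u=R_{yy}(\rho)$ and $v=R_{yy}(\rho^2)$. By~\eqref{renewal} and
$1-\rho^{2t}\leq2(1-\rho^t)$ we have $v\leq u\leq2v$. Hence $u^2/v\leq3u-2v$,
and summation over $y$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{markov}]
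All constants in this proof are absolute. Let $0<\delta\leq1/8$,
$\varepsilon=\delta(1-\lambda)$ and $|w|=\rho=1-\varepsilon$. Then
$h=\varepsilon(1+\cO(\delta))$. We first show that the resolvent
$G(w)=(w-T)^{-1}$ satisfies
\begin{equation}\label{resolvent}
|G_{xy}(w)|\leq\frac{L_1}{\varepsilon}\exp\big(n\delta+L_1n\delta^2\big).
\end{equation}
For $a\in\{0,1\}$ let $B$ be obtained from $T$ by replacing row $y$ with $a$
times the $x$-th unit row vector. Then
\begin{equation}\label{rankone}
\frac{\det(w-B)}{\det(w-T)}=wG_{yy}(w)-aG_{xy}(w),\qquad
\frac{\det(1-zB)}{\det(1-zT)}=\frac{R^T_{yy}(z)}{R^B_{yy}(z)},
\end{equation}
where the superscript indicates the underlying matrix. The second identity
holds because the two matrices have the same $(y,y)$ cofactor.
By~\eqref{renewal} each $R_{yy}$ has the form $1/(1-F)$, where $F$ is a
self-map of the unit disc with $F(0)=0$. For $|z|\leq\rho$ the Schwarz--Pick
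lemma gives
\[
\tfrac12\leq|R_{yy}(z)|\leq\frac1\varepsilon,\qquad
\Big|z\frac{d}{dz}\log R_{yy}(z)\Big|\leq\frac1\varepsilon .
\]
So the second quotient in~\eqref{rankone} has modulus at most $2/\varepsilon$.
Since $\Theta_B=n-z\frac d{dz}\log\det(1-zB)$, we also have
$|\Theta_B-\Theta_T|\leq2/\varepsilon$ for $|z|\leq\rho$. Lemma~\ref{det} now
yields
\[
\log|wG_{yy}-aG_{xy}|\leq\log\frac1\varepsilon+\cO(1)
+\sum_\mu\big(I_1(\mu)+I_2(\mu)\big).
\]
The sum runs over the eigenvalues of $T$, and
\begin{align*}
I_1(\mu)&=\log\Big|\frac{1-\bar w\mu}{w-\mu}\Big|
+h\Big(1-2\Re\frac1{1-\bar w\mu}\Big),\\
I_2(\mu)&=h\,\Re\Big(\frac3{1-\rho\mu}-\frac2{1-\rho^2\mu}\Big).
\end{align*}
The eigenvalue $\mu=1$ contributes $\cO(1)$. For $|\mu|\leq\lambda$ put
\[
q=1-\Big|\frac{w-\mu}{1-\bar w\mu}\Big|^2
=\frac{(1-\rho^2)(1-|\mu|^2)}{|1-\bar w\mu|^2}\leq4\delta\leq\frac12 .
\]
The second term of $I_1$ equals $-h(1-\rho^2|\mu|^2)/|1-\bar w\mu|^2$, which is
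at most $-q/2$. Hence
\[
I_1\leq-\tfrac12\log(1-q)-\tfrac q2\leq8\delta^2,\qquad
I_2\leq h\Big(\frac1{1-\lambda}+\frac{2\varepsilon}{(1-\lambda)^2}\Big)
=\delta+\cO(\delta^2).
\]
Using both values of $a$ we obtain~\eqref{resolvent}.

The circle $|w|=\rho$ separates $1$ from the other eigenvalues. Integration by
parts gives
\[
T^N-T^\infty=\frac1{2\pi i}\oint w^NG(w)\,dw
=-\frac1{2\pi i(N+1)}\oint w^{N+1}\frac{dG}{dw}\,dw .
\]
Spijker's lemma~\cite{Sp} states that $\oint|df|\leq2\pi n\max|f|$ for every
rational function $f$ of degree at most $n$ with no pole on the circle. We
apply it to $G_{xy}$. Since $N\varepsilon=\delta(n+s)$, we get
\[
|(T^N-T^\infty)_{xy}|\leq\frac{L_1n}{N\varepsilon}\,\rho^N
e^{n\delta+L_1n\delta^2}\leq\frac{L_1}\delta\,e^{-s\delta+L_1n\delta^2}.
\]
Choose $\delta=\min\{1/8,\,s/(2L_1n)\}$ and sum over $y$. This proves the bound
for $d(N)$, and with it the upper bound for $t_{\rm mix}$.

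For the lower bound take the pure birth chain of~\cite[Section~2.1]{Je}. It
moves from $j<n$ to $j+1$ with probability $1-\lambda$ and otherwise stays in
place, and the state $n$ is absorbing. It belongs to $\mathcal S_n(\lambda)$,
and $d(N)$ is the probability that a binomial variable with parameters $N$ and
$1-\lambda$ is less than $n-1$. If $(1-\lambda)N\leq n-1-u\sqrt n$ with $u>0$,
Chebyshev's inequality gives $d(N)\geq1-u^{-2}$. Hence
$(1-\lambda)t_{\rm mix}(\eta)\geq n-\cO(\sqrt n)$ for fixed $\eta$.
\end{proof}

\end{document}
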